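\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lam}{\lambda}
\newcommand{\eset}{\emptyset}
\newcommand{\crr}{\mathrm{cr}}
\newcommand{\nee}{\mathrm{ne}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dom}{\trianglelefteq}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}{Example}

\title{Crossings and Nestings Are Negatively Dependent\\ and Almost Independent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the crossing number and the nesting number of a set partition
depend on each other. Choose a partition uniformly among those with prescribed
block minima and maxima. We show that being $k$-noncrossing and being
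$l$-nonnesting are negatively correlated events for all $k$ and $l$, and that
the sum of all these covariances is at least $-6$, whatever the size of the
ground set and whatever the prescribed elements. Thus the two statistics are
asymptotically independent whenever their common distribution spreads out. For
a uniform permutation of any size, the lengths of the longest increasing and
decreasing subsequences have covariance between $-1$ and $0$. For a uniform
complete matching of any size, the crossing and nesting numbers have bounded
covariance. The proofs use two couplings and an injection on oscillating
tableaux, and require no asymptotic analysis.
\end{abstract}

\section{Introduction}

Let $P$ be a partition of $[n]=\{1,\dots,n\}$. An \emph{arc} of $P$ is a pair
$(i,j)$, $i<j$, of consecutive elements of a block. Arcs
$(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\cdots<i_k$ form a \emph{$k$-crossing} if
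$i_k<j_1<\cdots<j_k$, and a \emph{$k$-nesting} if $i_k<j_k<\cdots<j_1$. The
size of a largest crossing is denoted by $\crr(P)$, and that of a largest
nesting by $\nee(P)$. We call $P$ \emph{$k$-noncrossing} if $\crr(P)<k$, and
\emph{$l$-nonnesting} if $\nee(P)<l$. Write $P_n(S,T)$ for the set of
partitions of $[n]$ whose block minima form the set $S$ and whose block maxima
form the set $T$.

Chen, Deng, Du, Stanley and Yan \cite{CDDSY} proved that the joint distribution
of $\crr$ and $\nee$ on each class $P_n(S,T)$ is symmetric. These classes
include the permutations. Indeed, when $S=[m]$ and $T=[2m]\setminus[m]$, the
elements of $P_{2m}(S,T)$ encode the permutations of $[m]$, and the two
statistics become the lengths of the longest decreasing and increasing
subsequences. In general the classes correspond to the full rook placements on
arbitrary Ferrers boards; see Krattenthaler \cite{Kr}.

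Symmetry does not tell us how one statistic influences the other. This question
has been answered in the limit for two exactly solvable models. For
permutations, each statistic has a Tracy--Widom limit by the theorem of Baik,
Deift and Johansson \cite{BDJ}, and the work of Borodin, Okounkov and Olshanski
\cite{BOO} shows that the two become independent. For complete matchings, the
limit law of each statistic comes from Baik and Rains \cite{BR}, and asymptotic
independence is due to Baik and Jenkins \cite{BJ}. The latter authors also
evaluated the covariance asymptotically when the size of the matching is
Poisson distributed. These results rest on the asymptotic analysis of
determinants. Exact inequalities are known for one statistic at a time; a
recent example is Li's proof \cite{Li} of Chen's conjecture \cite{Chen} that
the length of the longest increasing subsequence has a log-concave
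distribution.

In this paper we compare the joint distribution with the product of its
marginals, in every class and at every finite size. Let $P$ be uniformly
distributed on a nonempty class $P_n(S,T)$. For $k,l\geq1$ put
\begin{align*}
\varepsilon(k,l)&=\Pr(\crr<k)\Pr(\nee<l)-\Pr(\crr<k,\ \nee<l),\\
\eta_k&=4\Pr(\crr=k)+2\Pr(\crr=k+1).
\end{align*}

\begin{theorem}\label{main}
For all $k,l\geq1$,
\begin{equation}\label{eq:main1}
0\leq\varepsilon(k,l)\leq\sqrt{\eta_k\eta_l}.
\end{equation}
Moreover, $\sum_{k,l\geq1}\varepsilon(k,l)\leq6$. Equivalently,
\begin{equation}\label{eq:main2}
-6\leq\Cov(\crr,\nee)\leq0.
\end{equation}
\end{theorem}

The constant in \eqref{eq:main2} does not depend on $n$, $S$ or $T$, although
the variances are unbounded. For permutations of $[m]$ they are of order
$m^{1/3}$.

Let $\mathrm{NC}_k(S,T)$, $\mathrm{NN}_l(S,T)$ and $\mathrm{NCN}_{k,l}(S,T)$
count the partitions in $P_n(S,T)$ that are $k$-noncrossing, $l$-nonnesting,
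and both. The left inequality in \eqref{eq:main1} reads as follows.

\begin{cor}\label{count}
$|P_n(S,T)|\cdot\mathrm{NCN}_{k,l}(S,T)\leq
\mathrm{NC}_k(S,T)\cdot\mathrm{NN}_l(S,T)$. \hfill$\Box$
\end{cor}

The right inequality gives $\varepsilon(k,l)\leq6\max_j\Pr(\crr=j)$. Hence
asymptotic independence can be read off from one marginal.

\begin{cor}\label{indep}
Along any sequence of classes for which $\max_j\Pr(\crr=j)\to0$, we have
$\sup_{k,l}\varepsilon(k,l)\to0$. In particular, if $\crr$, centered and
scaled, converges to a continuous law, then the pair $(\crr,\nee)$, centered
and scaled in the same way, converges to two independent copies of that law.
\hfill$\Box$
\end{cor}

For permutations we get a better constant, and we can treat all of Greene's
invariants \cite{Greene}. Let $a_r(w)$ and $d_r(w)$ be the largest sizes of a
union of $r$ increasing, respectively decreasing, subsequences of $w$.

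\begin{theorem}\label{perm}
If $w$ is a uniform permutation of $[n]$, then for all $n,r,s\geq1$,
\[
-rs\leq\Cov\bigl(a_r(w),d_s(w)\bigr)\leq0.
\]
\end{theorem}

We know of no earlier proof of either inequality, even for $r=s=1$.

The complete matchings on $[2n]$ form a union of classes. Call a function
$\varphi$ on the nonnegative integers \emph{admissible} if
$0\leq\varphi(k+1)-\varphi(k)\leq1$ for all $k$.

\begin{theorem}\label{match}
For a uniform complete matching on $[2n]$, and for every $n$,
\[
-6\leq\Cov(\crr,\nee)\leq8.
\]
More generally, $|\Cov(\varphi(\crr),\psi(\nee))|\leq14$ for all admissible
$\varphi$ and $\psi$.
\end{theorem}

The crossing number of a uniform matching has a nondegenerate limit on the
scale $n^{1/6}$ \cite{BR,CDDSY}. So the correlation coefficient of $\crr$ and
$\nee$ is $O(n^{-1/3})$. The second assertion recovers the asymptotic
independence theorem of \cite{BJ}, with an error $O(n^{-1/3})$ for Lipschitz
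test functions of the scaled statistics and without Poissonization.

Section~\ref{sec:chain} describes a uniform element of $P_n(S,T)$ by a Markov
chain on Young diagrams. In Section~\ref{sec:neg} we prove a correlation
inequality for this chain in the dominance order, which gives the sign in
Theorem~\ref{main}. Section~\ref{sec:cov} is the core of the paper and bounds
the size of the covariance. Permutations and enhanced crossings are treated in
Section~\ref{sec:var}, and complete matchings in Section~\ref{sec:match}.

\section{A Markov Chain on Oscillating Tableaux}\label{sec:chain}

We identify integer partitions with their diagrams, and call them
\emph{shapes}.

\begin{definition}
A \emph{type} is a sequence $(h_0,\dots,h_L)$ of nonnegative integers with
$h_0=h_L=0$ and $h_t-h_{t-1}=\pm1$. Step $t$ is \emph{up} or \emph{down}
according to this sign, and we put $H_t=\max(h_{t-1},h_t)$. An
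\emph{oscillating tableau} of this type is a sequence of shapes
$\lam^0,\dots,\lam^L$ with $|\lam^t|=h_t$, in which consecutive shapes differ
by one square.
\end{definition}

For an oscillating tableau, let $X=\max_t\lam^t_1$ be the largest number of
columns of its shapes, and let $Y$ be the largest number of rows. Conjugating
every shape exchanges $X$ and $Y$.

Given a nonempty class $P_n(S,T)$, read $i=1,\dots,n$. For each $i$, record a
down step if $i\notin S$, and then an up step if $i\notin T$. This defines a
type. We use the following result of \cite[Sections 2 and 3]{CDDSY}, in which
we have omitted the steps of a vacillating tableau that change nothing.

\begin{quote}
{\bf Theorem} (Chen--Deng--Du--Stanley--Yan). There is a bijection from
$P_n(S,T)$ to the oscillating tableaux of the corresponding type, under which
$\nee(P)=X$ and $\crr(P)=Y$.
\end{quote}

\begin{example}
The class $P_5(\{1,2\},\{4,5\})$ has type $(0,1,2,1,2,1,0)$. Its elements
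134-25, 135-24, 14-235 and 15-234 have $(\crr,\nee)$ equal to $(2,2)$, $(2,1)$,
$(2,2)$ and $(1,2)$. Here $\varepsilon(2,2)=1/16$, and all other
$\varepsilon(k,l)$ vanish.
\end{example}

Let $f^\lam$ be the number of standard Young tableaux of shape $\lam$. Put
$F(\lam)=f^\lam/|\lam|!$, and let $F$ vanish on vectors that are not shapes.
With $e_i$ the $i$th unit vector, define
\[
p_i(\lam)=\frac{F(\lam+e_i)}{F(\lam)},\qquad
q_i(\lam)=\frac{F(\lam-e_i)}{F(\lam)}.
\]
In all sums below, terms involving a vector that is not a shape are omitted.
The following facts are standard; see \cite{St88} or \cite[Chapter 7]{EC2}. We
have $\sum_ip_i(\lam)=1$ and $\sum_iq_i(\lam)=|\lam|$. The relation $DU-UD=I$
in Young's lattice says that, for any function $G$,
\begin{multline}\label{eq:DU}
\sum_{i,j}p_i(\lam)q_j(\lam+e_i)G(\lam+e_i-e_j)\\
=G(\lam)+\sum_{i,j}q_j(\lam)p_i(\lam-e_j)G(\lam-e_j+e_i).
\end{multline}
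The weights $\pi(\lam)=|\lam|!\,F(\lam)^2$ form a probability measure on the
shapes of each size, the \emph{Plancherel measure}. As Vershik and Kerov
\cite{VK} observed, it follows that
\begin{equation}\label{eq:VK}
\sum_{\lam\vdash h-1}\pi(\lam)p_i(\lam)^2
=\frac1h\sum_{\lam\vdash h-1}\pi(\lam+e_i)\leq\frac1h.
\end{equation}

From now on a type is fixed. It will be important to let our chain start from a
shape that is too small.

\begin{definition}
Let $|\lam|\leq h_t$. The \emph{forward chain from $(t,\lam)$} is the Markov
chain $\nu^t=\lam,\nu^{t+1},\dots,\nu^L$ with the following moves. If step $u$
is up, it moves from $\nu$ to $\nu+e_i$ with probability $p_i(\nu)$. If step
$u$ is down, it moves from $\nu$ to $\nu-e_i$ with probability $q_i(\nu)/H_u$,
and it \emph{pauses} at $\nu$ with the remaining probability $1-|\nu|/H_u$.

The \emph{backward chain from $(t,\lam)$} runs through the times
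$t,t-1,\dots,0$ by the same rules, with up and down exchanged.
\end{definition}

We always have $|\nu^u|\leq h_u$. The forward chain never pauses if
$|\lam|=h_t$, and it pauses exactly once if $|\lam|=h_t-1$. In both cases the
transition probabilities telescope, and every possible path has probability
\begin{equation}\label{eq:path}
\frac1{F(\lam)}\prod_{u>t,\ u\text{ down}}\frac1{H_u}.
\end{equation}
In particular, the forward chain from $(0,\eset)$ is a uniform oscillating
tableau $\lam^0,\dots,\lam^L$ of the given type. The identity
\begin{equation}\label{eq:balance}
\pi(\lam)p_i(\lam)=\pi(\lam+e_i)\,\frac{q_i(\lam+e_i)}{|\lam|+1}
\end{equation}
shows that each $\lam^t$ has the Plancherel distribution. Given $\lam^t$, the
past and the future are independent, and they are the backward and forward
chains from $(t,\lam^t)$. A continuous-time version of this chain, without
pauses, was studied by Borodin and Olshanski \cite{BO}.

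Put $\omega(x)=1-1/x^2$. On the nonzero integers, $\omega$ takes values in
$[0,1)$ and increases with $|x|$.

\begin{lemma}\label{interact}
Suppose that $\nu$ and $\nu+e_j$ are shapes. Let $i\neq j$ and
$x=(\nu_i-i)-(\nu_j-j)$, so that $x\geq2$ if $i<j$, and $x\leq-1$ if $i>j$.
Then
\[
p_i(\nu)=\omega(x)\,p_i(\nu+e_j),\qquad q_i(\nu+e_j)=\omega(x-1)\,q_i(\nu).
\]
\end{lemma}

\noindent{\bf Proof}.
Take $N$ large and put $l_a=\nu_a+N-a$. The classical formula
$F(\nu)=\prod_{a<b\leq N}(l_a-l_b)/\prod_{a\leq N}l_a!$ gives
\[
p_i(\nu)=\frac1{l_i+1}\prod_{a\neq i}\Bigl(1+\frac1{l_i-l_a}\Bigr),\qquad
q_i(\nu)=l_i\prod_{a\neq i}\Bigl(1-\frac1{l_i-l_a}\Bigr).
\]
Replacing $\nu$ by $\nu+e_j$ changes only the factors with $a=j$, in which $x$
becomes $x-1$. \hfill$\Box$

\begin{lemma}\label{contain}
Let $\lam\subseteq\mu$, $|\mu|\leq h_t$ and $|\mu|-|\lam|=g$. The forward chains
from $(t,\lam)$ and $(t,\mu)$ can be coupled so that, at all times, the first
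is contained in the second and differs from it by at most $g$ squares. The same
holds for backward chains.
\end{lemma}

\noindent{\bf Proof}.
By composing couplings, it suffices to treat one step with $\mu=\lam+e_j$. For
$i\neq j$, Lemma~\ref{interact} gives $p_i(\lam)\leq p_i(\mu)$ and
$q_i(\mu)\leq q_i(\lam)$.

At an up step, let $\mu$ grow in row $i\neq j$ whenever $\lam$ does. In the
remaining case $\lam$ moves to $\mu$, and any move of $\mu$ is acceptable.

At a down step, let $\lam$ shrink in row $i\neq j$ whenever $\mu$ does, and let
$\lam$ pause whenever $\mu$ does. The latter is possible because
$|\lam|<|\mu|$. In the remaining case $\mu$ moves to $\lam$, and any move of
$\lam$ is acceptable. \hfill$\Box$

\section{Negative Dependence of Crossings and Nestings}\label{sec:neg}

For shapes of the same size, write $\lam\dom\mu$ if
$\lam_1+\cdots+\lam_r\leq\mu_1+\cdots+\mu_r$ for all $r$. This is the
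\emph{dominance order}. The number of columns increases in this order, and the
number of rows decreases.

For down steps the next lemma is a theorem of Bufetov and Gorin \cite{BG}. Up
steps can be handled in the same way, and we include the proof of both cases.

\begin{lemma}\label{dominance}
If $\lam\dom\mu$ have size $h_t$, then the forward chains from $(t,\lam)$ and
$(t,\mu)$ can be coupled so that the relation $\dom$ holds at all times.
\end{lemma}

\noindent{\bf Proof}.
The dominance order is generated by moving a square to a higher row. So it
suffices to treat one step with $\mu=\nu+e_a$ and $\lam=\nu+e_b$, where $a<b$
and $\nu=\lam\cap\mu$. For $i\neq a,b$, put
\[
A=(\nu_i-i)-(\nu_a-a),\qquad B=(\nu_i-i)-(\nu_b-b).
\]
Lemma~\ref{interact} gives
\[
\omega(A)p_i(\mu)=\omega(B)p_i(\lam),\quad
q_i(\mu)=\omega(A-1)q_i(\nu),\quad q_i(\lam)=\omega(B-1)q_i(\nu).
\]
We have $2\leq A<B$ when $i<a$, and $A<B\leq-1$ when $i>b$. Hence
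\begin{align*}
p_i(\mu)&\geq p_i(\lam),& q_i(\mu)&\leq q_i(\lam)&&\text{for } i<a,\\
p_i(\mu)&\leq p_i(\lam),& q_i(\mu)&\geq q_i(\lam)&&\text{for } i>b.
\end{align*}
For each $i<a$ and each $i>b$, let both chains move in row $i$ with the smaller
of their two probabilities. Such moves preserve the order. Couple the remaining
probabilities arbitrarily.

At an up step, the remaining moves add to $\lam$ in a row $i\geq a$ and to
$\mu$ in a row $j\leq b$. The difference of the new shapes is
$(e_a-e_i)+(e_j-e_b)$. At a down step, they remove from $\lam$ in a row
$i\leq b$ and from $\mu$ in a row $j\geq a$, and the difference is
$(e_a-e_j)+(e_i-e_b)$. Both vectors have nonnegative partial sums.
\hfill$\Box$

\medskip
Let $A$ and $B$ be functions of a uniform oscillating tableau. Let $C_t(A,B)$
be the covariance of $\E[A\mid\lam^0,\dots,\lam^t]$ and
$\E[B\mid\lam^0,\dots,\lam^t]$, conditional on $\lam^0,\dots,\lam^{t-1}$. Since
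martingale increments are orthogonal,
\begin{equation}\label{eq:mart}
\Cov(A,B)=\sum_{t=1}^L\E\,C_t(A,B).
\end{equation}
We order the oscillating tableaux of a given type by requiring dominance at
every time.

\begin{theorem}\label{assoc}
If $A$ and $B$ are increasing functions of a uniform oscillating tableau of a
given type, then $\Cov(A,B)\geq0$.
\end{theorem}

\noindent{\bf Proof}.
Fix $\lam^0,\dots,\lam^{t-1}$. The possible values of $\lam^t$ are totally
ordered by dominance, because they are all obtained by adding one square to
$\lam^{t-1}$, or all by removing one. By Lemma~\ref{dominance}, both
conditional expectations in $C_t(A,B)$ increase with $\lam^t$. Two increasing
functions on a totally ordered set have nonnegative covariance. Thus every term
of \eqref{eq:mart} is nonnegative. \hfill$\Box$

\medskip
The passage from monotone couplings to correlation inequalities follows the
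pattern of \cite{EPW,Harris}. Taking $A$ and $B$ to be the indicators of
$X\geq l$ and $Y<k$, we obtain $\varepsilon(k,l)\geq0$. Summing over $k$ and
$l$ gives $\Cov(\crr,\nee)=-\sum_{k,l}\varepsilon(k,l)\leq0$. Taking functions
of a single shape gives the following.

\begin{cor}\label{planch}
Under the Plancherel measure on the shapes of size $n$, any two functions that
increase in the dominance order have nonnegative covariance. \hfill$\Box$
\end{cor}

\textsc{Remark.} (1) The FKG inequality for Young's lattice, as in Bj\"orner
\cite{Bj}, concerns the containment order on shapes of varying size. In that
order the numbers of rows and columns both increase, so it leads to
correlations of the opposite sign.

(2) Corollary~\ref{count} fails if $S$ and $T$ are not fixed. Of the
$17!!=34459425$ complete matchings on $[18]$, exactly $4862$ are
$2$-noncrossing, $4862$ are $2$-nonnesting, and one is both. But
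$4862^2=23639044$.

\section{A Universal Bound on the Covariance}\label{sec:cov}

For an admissible function $\varphi$, put
$\nabla\varphi(k)=\varphi(k+1)-\varphi(k)$ for $k\geq0$, and
$\nabla\varphi(k)=0$ for $k<0$. Define
\[
\mathcal D(\varphi)=\E\bigl[4\nabla\varphi(X-1)+2\nabla\varphi(X-2)\bigr]\leq6.
\]

\begin{theorem}\label{bound}
For a uniform oscillating tableau of any type, and for admissible $\varphi$ and
$\psi$,
\[
-\Cov\bigl(\varphi(X),\psi(Y)\bigr)\leq\sqrt{\mathcal D(\varphi)\mathcal D(\psi)}.
\]
\end{theorem}

\noindent{\bf Proof}.
The argument has five steps. We first bound each term of \eqref{eq:mart} by
means of the gain produced by one extra square. We then find a formula for this
gain, bound it by an injection, and estimate its square. Finally we reverse
time, which turns the sum of the squares into a sum over disjoint events.

\medskip
{\bf Step 1}. For $m\geq0$ and $|\lam|\leq h_t$, let
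\[
\Phi_t(m,\lam)=\E\,\varphi\bigl(\max(m,\nu^t_1,\dots,\nu^L_1)\bigr),
\]
where $\nu$ is the forward chain from $(t,\lam)$. For $|\lam|=h_t-1$, define
\[
g_{t,i}(m,\lam)=\Phi_t(m,\lam+e_i)-\Phi_t(m,\lam),\qquad
\gamma_t(m,\lam)=\sum_ip_i(\lam)\,g_{t,i}(m,\lam).
\]
We call $\gamma_t$ the \emph{gain}. If $a\leq b$, then
$\varphi(\max(m,b))-\varphi(\max(m,a))$ is nonnegative and weakly decreasing in
$m$. By Lemma~\ref{contain}, the same is true of $g_{t,i}(m,\lam)$. Define
$\tilde\Phi_t$, $\tilde g_{t,i}$ and $\tilde\gamma_t$ in the same way, using
$\psi$ and the number of rows.

Write $C_t=C_t(\varphi(X),\psi(Y))$. If $h_t=0$, then $C_t=0$. If $h_t\geq1$,
let $\rho$ be a Plancherel shape of size $h_t-1$. Let $m_*$ and $\tilde m_*$ be
the largest numbers of columns and rows along the backward chain from
$(t-1,\rho)$. We claim that
\begin{equation}\label{eq:step1}
-\E\,C_t\leq\frac{h_t}{H_t}\,
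\E\bigl[\gamma_t(m_*,\rho)\,\tilde\gamma_t(\tilde m_*,\rho)\bigr].
\end{equation}

Let $M$ and $\tilde M$ be the largest numbers of columns and rows among
$\lam^0,\dots,\lam^{t-1}$. Then
$\E[\varphi(X)\mid\lam^0,\dots,\lam^t]=\Phi_t(M,\lam^t)$, and similarly for
$\psi(Y)$.

Suppose that step $t$ is up. Then $h_t=H_t$, and $(\lam^{t-1},M,\tilde M)$ has
the law of $(\rho,m_*,\tilde m_*)$. Subtracting constants does not change a
covariance, so
\[
C_t=\sum_ip_i\,g_{t,i}\,\tilde g_{t,i}-\gamma_t\tilde\gamma_t
\geq-\gamma_t\tilde\gamma_t.
\]
This gives \eqref{eq:step1}.

Suppose that step $t$ is down. Put $H=H_t=h_t+1$ and $\mu=\lam^{t-1}$, and let
$u_i=\Phi_t(M,\mu-e_i)$ and $v_i=\tilde\Phi_t(\tilde M,\mu-e_i)$. Then
\[
-C_t=\frac1{2H^2}\sum_{i\neq j}q_i(\mu)q_j(\mu)(u_i-u_j)(v_j-v_i).
\]
In a nonzero term, $\rho=\mu-e_i-e_j$ is a shape of size $h_t-1$, and
$\mu-e_i=\rho+e_j$. Hence, with all functions evaluated at this $\rho$,
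\[
(u_i-u_j)(v_j-v_i)=(g_{t,j}-g_{t,i})(\tilde g_{t,i}-\tilde g_{t,j})
\leq g_{t,j}\tilde g_{t,i}+g_{t,i}\tilde g_{t,j}.
\]
Therefore
\[
-C_t\leq\frac1{H^2}\sum_{i\neq j}q_i(\mu)q_j(\mu)\,
g_{t,j}(M,\rho)\,\tilde g_{t,i}(\tilde M,\rho).
\]
Fix $\mu$, $i$ and $j$. The pair $(M,\tilde M)$ is determined by the backward
chain from $(t-1,\mu)$. By Lemma~\ref{contain}, this chain can be made to
contain the backward chain from $(t-1,\rho)$. Replacing $(M,\tilde M)$ by
$(m_*,\tilde m_*)$ therefore does not decrease the expectation of the term.
Also,
\[
\frac{\pi(\mu)q_i(\mu)q_j(\mu)}{H^2}
=\frac{H!}{H^2}F(\rho+e_i)F(\rho+e_j)
=\frac{h_t}{H}\,\pi(\rho)p_i(\rho)p_j(\rho).
\]
Summing over $\rho$, $i$ and $j$ proves \eqref{eq:step1}.

By \eqref{eq:mart}, \eqref{eq:step1}, the Cauchy--Schwarz inequality and the
symmetry of conjugation, it remains to prove that
\begin{equation}\label{eq:goal}
\sum_{t:\,h_t\geq1}\frac{h_t}{H_t}\,\E\,\gamma_t(m_*,\rho)^2
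\leq\mathcal D(\varphi).
\end{equation}

\medskip
{\bf Step 2}. We derive a recursion for the gain. Let $|\lam|=h_t-1$. Since
$\gamma_t(m,\lam)=\gamma_t(\max(m,\lam_1),\lam)$, we may assume $m\geq\lam_1$.

If step $t+1$ is up, then $\Phi_t(m,\mu)=\sum_jp_j(\mu)\Phi_{t+1}(m,\mu+e_j)$
for every $\mu$. Hence
\begin{equation}\label{eq:recup}
\gamma_t(m,\lam)=\sum_ip_i(\lam)\,\gamma_{t+1}(m,\lam+e_i).
\end{equation}

For a down step $c$ and $|\lam|=h_c$, define
\[
z_c(\lam)=\Phi_c(\lam_1+1,\lam)-\Phi_c(\lam_1,\lam).
\]
This equals $\nabla\varphi(\lam_1)$ times the probability that the forward
chain from $(c,\lam)$ never has more than $\lam_1$ columns.

Suppose that step $t+1$ is down, and put $H=H_{t+1}=h_t$. Adding a square to
$\lam$ raises the running maximum $m$ only if $\lam_1=m$ and the square goes
into the first row. The shape at time $t+1$ still displays the new maximum,
unless the same square is removed at once. The probability of adding and then
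removing this square is $p_1(\lam)q_1(\lam+e_1)/H=1/H$. Writing $\chi$ for an
indicator, we get
\begin{multline*}
\sum_ip_i(\lam)\Phi_t(m,\lam+e_i)
=\frac1H\sum_{i,j}p_i(\lam)q_j(\lam+e_i)\Phi_{t+1}(m,\lam+e_i-e_j)\\
+\frac{\chi(\lam_1=m)}H\,z_{t+1}(\lam).
\end{multline*}
On the other hand,
\[
\Phi_t(m,\lam)=\frac1H\Phi_{t+1}(m,\lam)
+\frac1H\sum_jq_j(\lam)\Phi_{t+1}(m,\lam-e_j).
\]
Subtracting and using \eqref{eq:DU}, we obtain
\begin{equation}\label{eq:recdown}
\gamma_t(m,\lam)=\frac1H\sum_jq_j(\lam)\,\gamma_{t+1}(m,\lam-e_j)
+\frac{\chi(\lam_1=m)}H\,z_{t+1}(\lam).
\end{equation}

The coefficients in \eqref{eq:recup} and \eqref{eq:recdown} are the transition
probabilities of the forward chain $\nu$ from $(t,\lam)$. Let $c$ be the step
at which $\nu$ pauses. Let $R$ be the event that
$\nu^c_1=\max(m,\nu^t_1,\dots,\nu^c_1)$. Iterating the recursions gives, for
every $m\geq0$,
\begin{equation}\label{eq:russo}
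\gamma_t(m,\lam)=\E\bigl[\chi(R)\,z_c(\nu^c)\bigr].
\end{equation}

\medskip
{\bf Step 3}. We claim that
\begin{equation}\label{eq:inj}
\gamma_t(m,\lam)\leq p_1(\lam).
\end{equation}
By \eqref{eq:russo} and $\nabla\varphi\leq1$, the gain is at most the
probability that $\nu^c_1=\max_{u\geq t}\nu^u_1$. Given a path with this
property, define
\[
\mu^u=\nu^u+e_1\quad(t\leq u<c),\qquad \mu^u=\nu^u\quad(u\geq c).
\]
This is a path of the forward chain from $(t,\lam+e_1)$, in which the pause has
become a removal from the first row. The time $c-1$ is the last at which
$\mu^u_1$ attains its maximum. Thus $c$, and then $\nu$, can be recovered from
$\mu$. By \eqref{eq:path}, the probability of $\nu$ is
$F(\lam+e_1)/F(\lam)=p_1(\lam)$ times the probability of $\mu$. This proves
\eqref{eq:inj}.

\medskip
{\bf Step 4}. For $t<c$, put
\[
\sigma(t,c)=\prod_{t<u<c,\ u\text{ down}}\Bigl(1-\frac1{H_u}\Bigr).
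\]
Write the right side of \eqref{eq:recdown} as $a+b$, where $b$ is the last
term. By \eqref{eq:inj},
\[
(a+b)^2\leq a^2+2b(a+b)\leq a^2+2b\,p_1(\lam).
\]
Since $\sum_jq_j(\lam)=H-1$, the Cauchy--Schwarz inequality gives
\[
a^2\leq\Bigl(1-\frac1H\Bigr)\sum_j\frac{q_j(\lam)}H\,
\gamma_{t+1}(m,\lam-e_j)^2.
\]
Likewise, \eqref{eq:recup} gives
$\gamma_t(m,\lam)^2\leq\sum_ip_i(\lam)\gamma_{t+1}(m,\lam+e_i)^2$. Iterating as
in Step 2, we find
\begin{equation}\label{eq:square}
\gamma_t(m,\lam)^2\leq
2\,\E\bigl[\chi(R)\,\sigma(t,c)\,p_1(\nu^c)\,z_c(\nu^c)\bigr].
\end{equation}

\medskip
{\bf Step 5}. Fix $t$ and a down step $c>t$. Consider a sequence of shapes
$\rho=\nu^t,\dots,\nu^{c-1}=\lam$ with $|\nu^u|=h_u-1$, in which consecutive
shapes differ by one square. Let $P^+$ be the probability that the forward
chain from $(t,\rho)$ follows this sequence and then pauses. Let $P^-$ be the
probability that the backward chain from $(c-1,\lam)$ follows it in reverse.
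For $t<u<c$, the product of the $H_u$ over the up steps, divided by their
product over the down steps, equals $H_c!/h_t!$. Hence
\begin{equation}\label{eq:rev}
\pi(\rho)P^+
=\frac{(h_t-1)!\,F(\rho)F(\lam)}{H_c}\prod_{t<u<c,\ u\text{ down}}\frac1{H_u}
=\frac1{h_t}\,\pi(\lam)P^-.
\end{equation}

For $|\lam|=h_c$, run the backward chain from $(c-1,\lam)$, but force it to
pause at step $t$. Let $\beta_{t,c}(\lam)$ be the probability that it makes no
pause before the forced one and never has more than $\lam_1$ columns. We
average \eqref{eq:square} over $(m_*,\rho)$ and apply \eqref{eq:rev} to get
\begin{equation}\label{eq:avg}
\frac{h_t}{H_t}\,\E\,\gamma_t(m_*,\rho)^2\leq
2\sum_{c>t,\ c\text{ down}}\ \sum_{\lam\vdash h_c}
\pi(\lam)p_1(\lam)z_c(\lam)\,\frac{\sigma(t,c)\beta_{t,c}(\lam)}{H_t}.
\end{equation}

We now sum over $t$, with $c$ and $\lam$ fixed. For $j=1,2$, let $b_j(c,\lam)$
be the probability that the backward chain from $(c-1,\lam+e_1)$ never has more
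than $\lam_1+j$ columns.

If step $t$ is up, then $\beta_{t,c}(\lam)/H_t$ is the probability that the
unforced backward chain from $(c-1,\lam)$ pauses at step $t$ and never has more
than $\lam_1$ columns. These events are disjoint for different $t$. So
Lemma~\ref{contain} and $\sigma\leq1$ give
\[
\sum_{t<c,\ t\text{ up}}\frac{\sigma(t,c)\beta_{t,c}(\lam)}{H_t}\leq b_1(c,\lam).
\]

If step $t$ is down, then the forced pause omits the addition of one square.
Apply Lemma~\ref{contain} once to restore this square, and once more to replace
the initial shape $\lam$ by $\lam+e_1$. This gives
$\beta_{t,c}(\lam)\leq b_2(c,\lam)$. Moreover,
$\sigma(t,c)/H_t=\sigma(t,c)-\sigma(t-1,c)$, and these differences have sum at
most $1$. Therefore
\[
\sum_{t<c,\ t\text{ down}}\frac{\sigma(t,c)\beta_{t,c}(\lam)}{H_t}\leq b_2(c,\lam).
\]

Return to the uniform oscillating tableau $\lam^0,\dots,\lam^L$. By
\eqref{eq:balance}, $\pi(\lam)p_1(\lam)$ is the probability that
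$\lam^{c-1}=\lam+e_1$ and $\lam^c=\lam$. By the Markov property,
$\pi(\lam)p_1(\lam)z_c(\lam)b_j(c,\lam)$ is $\nabla\varphi(\lam_1)$ times the
probability of the event
\[
\lam^{c-1}=\lam+e_1,\qquad \lam^c=\lam,\qquad
\lam^u_1\leq\lam_1\ \text{ for all } u\geq c,\qquad X\leq\lam_1+j.
\]
For each $k$ with $0\leq k<X$, there is exactly one step at which the first row
falls from $k+1$ to $k$ and never again exceeds $k$. Consequently
\[
\sum_{c}\sum_\lam\pi(\lam)p_1(\lam)z_c(\lam)b_j(c,\lam)
=\E\sum_{k=X-j}^{X-1}\nabla\varphi(k).
\]
Thus the sum of \eqref{eq:avg} over $t$ is at most
\[
2\,\E\,\nabla\varphi(X-1)
+2\,\E\bigl[\nabla\varphi(X-1)+\nabla\varphi(X-2)\bigr]=\mathcal D(\varphi).
\]
This is \eqref{eq:goal}, and the proof is complete. \hfill$\Box$

\begin{example}
We illustrate the injection of Step 3 for the type $(0,1,2,3,2,3,2,1,0)$, with
$t=2$ and $\lam=1$. The path $\nu$ below pauses at step $c=6$, when its first
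row is longest.
\[
\begin{array}{c|ccccccc}
u&2&3&4&5&6&7&8\\ \hline
\nu^u&1&11&1&2&2&1&\eset\\
\mu^u&2&21&2&3&2&1&\eset
\end{array}
\]
\end{example}

\noindent{\bf Proof of Theorem~\ref{main}}.
We showed in Section~\ref{sec:neg} that $\varepsilon(k,l)\geq0$ and that these
numbers add up to $-\Cov(\crr,\nee)$. Theorem~\ref{bound} with
$\varphi(x)=\psi(x)=x$ gives \eqref{eq:main2}. With $\varphi(x)=\chi(x\geq l)$
and $\psi(x)=\chi(x\geq k)$, we have $\mathcal D(\varphi)=\eta_l$ and
$\mathcal D(\psi)=\eta_k$, and we obtain \eqref{eq:main1}. \hfill$\Box$

\section{Variants: Permutations and Enhanced Crossings}\label{sec:var}

For permutations only up steps matter, and the argument becomes much shorter.

\medskip
\noindent{\bf Proof of Theorem~\ref{perm}}.
Consider the type with $n$ up steps followed by $n$ down steps. The shape of
$w$ under the Robinson--Schensted correspondence has the law of $\lam^n$. By
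Greene's theorem \cite{Greene}, $a_r$ is the number of squares in its first $r$
rows, and $d_s$ is the number in its first $s$ columns. We regard $a_r$ and
$d_s$ as functions of a shape. The first increases and the second decreases in
the dominance order, so Corollary~\ref{planch} gives the upper bound.

For the lower bound, use \eqref{eq:mart}, in which only the terms with
$t\leq n$ can be nonzero. Given $\lam^{t-1}=\lam$, put
\[
g_i=\E[a_r(\lam^n)\mid\lam^t=\lam+e_i]-\E[a_r(\lam^{n-1})\mid\lam^{t-1}=\lam].
\]
Both expectations involve $n-t$ up steps, so $g_i\geq0$ by Lemma~\ref{contain}.
The mean of $g_i$ under the weights $p_i(\lam)$ is
\[
\gamma=\E\bigl[p_1(\lam^{n-1})+\cdots+p_r(\lam^{n-1})\bigm|\lam^{t-1}\bigr].
\]
Jensen's inequality and \eqref{eq:VK} give $\E\gamma^2\leq r^2/n$. The
corresponding quantity $\tilde\gamma$ for $d_s$ satisfies
$\E\tilde\gamma^2\leq s^2/n$. As in Step 1 above,
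$C_t\geq-\gamma\tilde\gamma$, and hence $\E\,C_t\geq-rs/n$. Summing over
$t\leq n$ completes the proof. \hfill$\Box$

\medskip
\textsc{Remark.} Theorems~\ref{assoc} and~\ref{bound} hold for every type, so
they apply to the enhanced crossing and nesting numbers of
\cite[Section 4]{CDDSY} as well. Fix the set $S$ of minima and the set $T$ of
maxima of the blocks with more than one element. The corresponding hesitating
tableaux have an up step for each $i\in S$, a down step for each $i\in T$, and
an up step followed by a down step for every other $i$. They are therefore the
oscillating tableaux of a single type, and Theorem~\ref{main} holds without
change.

\section{Crossings and Nestings of Complete Matchings}\label{sec:match}

Suppose that a random partition is uniform within each class $P_n(S,T)$, but
that the class is itself random. Since $\crr$ and $\nee$ have the same
conditional mean, Theorem~\ref{main} gives
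\begin{equation}\label{eq:total}
-6\leq\Cov(\crr,\nee)-\Var\bigl(\E[\nee\mid S,T]\bigr)\leq0.
\end{equation}
We shall bound this variance for complete matchings.

The type of a complete matching has an up step at each left endpoint and a down
step at each right endpoint. A uniform matching of a given type can be built
from left to right, each down step closing an arc chosen uniformly among those
that are open. Throughout this section $\varphi$ is admissible, and we write
$e(M)=\E\,\varphi(\nee(M))$ for a random matching $M$.

\begin{lemma}\label{delete}
Let $M$ be a uniform matching of a given type, and let $s$ be an up step. Let
$M'$ be obtained by deleting the arc with left endpoint $s$. Then
\[
0\leq e(M)-e(M')\leq h_s^{-1/2}.
\]
\end{lemma}

\noindent{\bf Proof}.
Run the forward chain from $(0,\eset)$, but force it to pause at step $s$. It
then pauses once more, at a down step $c$. Until that happens, it pauses at
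each down step $u$ with probability $1/H_u$. So $c$ has the same law as the
right endpoint of the deleted arc.

Given $c$, the chain with its two pauses omitted is a uniform oscillating
tableau of the type obtained by removing steps $s$ and $c$; see
\eqref{eq:path}. Given the right endpoint $c$, the matching $M'$ is uniform of
the same type. Thus this chain has the law of the tableau of $M'$. It follows
that $e(M)-e(M')=\E\,\gamma_s(m_*,\rho)$, in the notation of Step 1. By
\eqref{eq:inj} and \eqref{eq:VK}, this lies between $0$ and
$\E\,p_1(\rho)\leq h_s^{-1/2}$. \hfill$\Box$

\begin{lemma}\label{cut}
Let $M$ be a uniform matching of a given type, with $h=h_t\geq1$. Choose
uniformly one of the $h$ arcs that span the gap between $t$ and $t+1$, and move
its right endpoint into this gap. The resulting matching $M'$ satisfies
\[
0\leq e(M)-e(M')\leq h^{-1/2}.
\]
\end{lemma}

\noindent{\bf Proof}.
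Insert a down step and then an up step into the gap, and let $M''$ be a uniform
matching of the new type. Fusing the two arcs that meet the inserted points
gives a copy of $M$, with a uniformly chosen arc over the gap. Hence deleting
the arc opened by the inserted up step gives a copy of $M'$. By
Lemma~\ref{delete}, $e(M')\geq e(M'')-h^{-1/2}$.

The proof of that lemma also describes the tableau of $M'$. It follows the
chain of the original type until time $t$, loses one square, and continues as
the forward chain from the smaller shape. Lemma~\ref{contain} therefore gives
$e(M')\leq e(M)$.

It remains to prove that $e(M'')\geq e(M)$. Fix $k$. Let $\alpha(\lam)$ and
$\beta(\lam)$ be the probabilities that the backward and the forward chain from
$(t,\lam)$ never have more than $k$ columns. By Lemma~\ref{dominance}, applied
to the type and to its reverse, both functions decrease in the dominance order.
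Let $\lam$ be a Plancherel shape of size $h$, and let $\mu$ be obtained from it
by a down move followed by an up move. The pair $(\lam,\mu)$ is exchangeable by
\eqref{eq:balance}, and its two members are comparable in the dominance order.
Hence
\begin{align*}
\Pr(\nee(M)\leq k)-\Pr(\nee(M'')\leq k)
&=\E[\alpha(\lam)\beta(\lam)]-\E[\alpha(\lam)\beta(\mu)]\\
&=\tfrac12\,\E\bigl[(\alpha(\lam)-\alpha(\mu))(\beta(\lam)-\beta(\mu))\bigr]\geq0.
\end{align*}
Since $\varphi$ is increasing, $e(M'')\geq e(M)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{match}}.
Let $M$ be a uniform complete matching on $[N]$, where $N=2n$, and put
$Z=\E[\varphi(\nee(M))\mid\text{type of }M]$. We show that
\begin{equation}\label{eq:var}
\Var(Z)\leq8.
\end{equation}
The first assertion then follows from \eqref{eq:total}. For the second, split
the covariance by conditioning on the type. The mean of the conditional
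covariance lies in $[-6,0]$ by Theorems~\ref{assoc} and~\ref{bound}. The
covariance of the conditional means lies in $[-8,8]$ by \eqref{eq:var} and the
Cauchy--Schwarz inequality.

Reveal the type one step at a time. Condition on the first $t-1$ steps, and put
$h=h_{t-1}$ and $r_t=N-t+1$. The right endpoints of the $h$ open arcs form a
uniform subset of the $r_t$ remaining points. So step $t$ is down with
probability $h/r_t$. When $0<h<r_t$, let $M^U$ and $M^D$ be distributed as $M$,
conditioned further on step $t$ being up or down, and put
$\Delta_t=e(M^U)-e(M^D)$. Otherwise put $\Delta_t=0$. Then
\begin{equation}\label{eq:varsum}
\Var(Z)=\sum_t\E\Bigl[\frac h{r_t}\Bigl(1-\frac h{r_t}\Bigr)\Delta_t^2\Bigr].
\end{equation}

Suppose that $0<h<r_t$. Let $M^0$ be uniform among the matchings on $[N-2]$
with the given first $t-1$ steps. Let $M^1$ be uniform among those in which, in
addition, step $t$ is down. We use three constructions.
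\begin{enumerate}
\item Deleting the arc with left endpoint $t$ from $M^U$ gives $M^0$.
\item Applying the operation of Lemma~\ref{cut} to $M^0$, in the gap after
$t-1$, gives $M^1$.
\item The matching $M^D$ has exactly $(r_t-h)/2$ left endpoints after $t$.
Choosing one of them, $s$, uniformly and deleting its arc gives $M^1$.
\end{enumerate}
In each case the result is uniform, because every outcome arises in the same
number of equally likely ways. Lemmas~\ref{delete} and~\ref{cut}, applied
conditionally on the type, give
$-\E\,h_s^{-1/2}\leq\Delta_t\leq2h^{-1/2}$, where $h_s$ refers to the type of
$M^D$. Thus
\[
\Delta_t^2\leq\frac4h+\E\,\frac1{h_s}.
\]

The contribution of the first term to \eqref{eq:varsum} is at most
\[
\sum_{t=1}^{N}\frac4{r_t}\Pr(t\text{ is up})
=\sum_{t=1}^{N-1}\frac4{N-t+1}\cdot\frac{N-t}{N-1}\leq4.
\]
The contribution of the second term is at most
\[
\sum_{t=1}^N\frac2{r_t}\sum_{s>t}\E\Bigl[\frac{\chi(s\text{ is up})}{h_s}\Bigr],
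\]
where a fraction with zero numerator is read as $0$. Given $h_s$, the left
endpoints of the arcs open after step $s$ form a uniform subset of $[s]$. So
$\Pr(s\text{ is up}\mid h_s)=h_s/s$, and the last expectation is at most $1/s$.
Finally, $\log x\leq(x-1)/\sqrt x$ for $x\geq1$, and so
\[
\sum_{t=1}^N\frac2{r_t}\sum_{s=t+1}^N\frac1s
\leq\sum_{t=1}^N\frac{2\log(N/t)}{N-t+1}
\leq\sum_{t=1}^N\frac2{\sqrt{Nt}}\leq4.
\]
This proves \eqref{eq:var}. \hfill$\Box$

\medskip
\textsc{Remark.} Our results leave three questions open.
\begin{enumerate}
\item What is the best constant in \eqref{eq:main2}? Permutations of $[3]$ show
that it is at least $1/3$.
\item Is $\Cov(\crr,\nee)$ negative for uniform complete matchings on $[2n]$
for every $n\geq2$? It equals $-1/9$ for $n=2$. The remark in
Section~\ref{sec:neg} shows that the sign cannot be obtained term by term.
\item Does $\sup_{k,l}\varepsilon(k,l)$ tend to $0$ whenever $\max_th_t$ tends
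to infinity? Corollary~\ref{indep} settles this only when the distribution of
$\crr$ spreads out.
\end{enumerate}

\end{document}
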